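\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand\k{{\bf k}}
\renewcommand\O{{\cal O}}
\renewcommand\L{{\cal L}}
\newcommand\cA{{\cal A}}
\newcommand\cM{{\cal M}}
\newcommand\U{{\cal U}}
\newcommand\h{\hbar}
\newcommand\g{\gamma}
\newcommand\hg{\widehat{\gamma}}
\newcommand\tg{\widetilde{\gamma}}
\newcommand\gm{{\bf G}_m}
\newcommand\Hom{\mathrm{Hom}}
\newcommand\wt{\mathrm{wt}}
\newcommand\qed{\,\,$\blacksquare$\medskip}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{const}{Construction}
\newtheorem{rmk}{Remark}

\begin{document}

\title{Quantization of algebraic Poisson varieties\\ by flat sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kontsevich's theorem that a smooth algebraic Poisson
variety in characteristic zero has a canonical quantization by a stack of
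algebroids. The theorem is obtained in its original form: objects are
connections, and compositions are universal series of bidifferential
operators. We compute these series by running Fedosov's recursion over a
simplex of connections, once from each vertex. The formality theorem is
needed only for affine space.

We then deduce Kontsevich's semi-formal quantizations of projective and
affine Poisson varieties.
\end{abstract}

\section*{Introduction}

This paper contains a new proof of the main results of Kontsevich's paper
\cite{k2}. The basic one attaches to a smooth Poisson variety $X$ a stack of
algebroids deforming $\O_X$. Under suitable geometric hypotheses, the stack
produces deformations of homogeneous and affine coordinate rings.

The difficulty is one of coherence. A connection on the tangent bundle gives
a star product. Two connections give isomorphic products. For three
connections the isomorphisms compose to an inner automorphism, and for four
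the conjugating elements must satisfy an identity. The argument outlined in
\cite{k2} obtains these data from a family of global formality morphisms and
from holonomy along surfaces. Complete constructions of the stack were given
by Calaque and Halbout \cite{ch} and by Yekutieli \cite{y2}. Both use a global
formality theorem for sheaves of differential graded Lie algebras
(\cite{cv1} and \cite{y1} respectively), followed by descent for cosimplicial
Deligne $2$-groupoids. They also classify quantizations, which we do not
attempt.

We use neither global formality nor $2$-groupoids, and we have no coherence
identities to check. Finitely many connections $\nabla_i$ span a simplex
$\Delta$. Local formality gives a single associative algebra $(B,\star)$ of
forms on $X\times\Delta$, with a derivation $D$ of curvature $F$. Contracting
$\Delta$ to its $i$-th vertex yields a one-form $r_i$ which cancels the
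curvature. We put
$$\Hom(\nabla_j,\nabla_i)=\{a\in B^0\mid Da+r_i\star a-a\star r_j=0\}.$$
The same contraction identifies this space with $\O(X)[[\h]]$. Morphisms are
composed by multiplying them in $B$, so associativity is automatic.

Section 1 carries this out. Sections 2 and 3 treat projective and affine
varieties. Constructions 1, 2 and 3 below are the statements with the same
numbers in \cite{k2}. The family of formality morphisms in the appendix of
that paper was a tool for proving them, and we do not construct it.

The ingredients are known. The recursion is Fedosov's \cite{f}. For one
connection on a real manifold, the algebra $B$, the equation for $r_i$ and
the lifting of Casimir functions are due to Cattaneo, Felder and Tomassini
\cite{cft}, whose work is the closest to ours in method. The universality of
the resulting star product is discussed in \cite{acg}. Waldmann \cite{w}
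realizes bimodules over Fedosov star products as flat sections. The idea of
varying the connection comes from \cite{k2}. Forms on simplices are combined
with jets in \cite{y1}, and with curved algebras in the symplectic case in
\cite{bgnt}. What we add is the use of one recursion for each vertex inside a
common algebra. The \v{C}ech arguments of Sections 2 and 3 follow the plan of
\cite{k2}, but do not need the compatibility of formality with cup products.

\subsection*{Conventions and the local formality theorem}

The ground field $\k$ has characteristic zero, and $R=\k[[\h]]$. Varieties are
smooth, separated, of finite type and of pure dimension. Projective ones are
assumed geometrically connected. A \emph{chart} is an affine open subset with
\'etale coordinates $x^1,\dots,x^N$. Repeated coordinate indices are summed.

Let $T_{poly}$ and $D_{poly}$ be the differential graded Lie algebras of
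polyvector fields and of polydifferential operators on $\k[y^1,\dots,y^N]$.
Elements with $m$ arguments have degree $m-1$. The local formality theorem
provides an $L_\infty$-morphism $\U=(\U_n)_{n\ge1}$ from $T_{poly}$ to
$D_{poly}$ with the following properties.
\begin{itemize}
\item[(U1)] $\U_1$ is the Hochschild--Kostant--Rosenberg map. It is the
identity on functions and vector fields, and sends a bivector to one half of
its bracket.
\item[(U2)] Every $\U_n$ is $GL_N$-equivariant.
\item[(U3)] For $n\ge2$, $\U_n$ vanishes if all arguments are vector fields.
\item[(U4)] For $n\ge2$, $\U_n$ vanishes if one argument is a linear vector
field.
\end{itemize}
For $\k\supset{\mathbb R}$ see \cite[Sections 6 and 7]{k1}. For general $\k$
this is Halbout's refinement of Tamarkin's theorem, see
\cite[Section 9 and Appendix A]{cv2}.\footnote{The $L_\infty$-relations,
together with (U1) and (U4), imply (U2). A morphism given on formal power
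series restricts to polynomials, by equivariance under scalars.}
The local theorem is also the starting point of \cite{k2,ch,y2}. As in
\cite{k2}, we fix $\U$ once, and ``canonical'' is understood relative to this
choice.

\subsection*{Semi-formal deformations}

We recall a notion from \cite{k2} which is used in Section 3.

\begin{dfn}
An $R$-algebra $A$, with a given isomorphism $A/\h A\simeq A_0$, is a
\emph{semi-formal deformation} of $A_0$ if it is a union of free $R$-modules
of finite rank $A_{\le0}\subset A_{\le1}\subset\cdots$ such that the
inclusions split, $A_{\le m}A_{\le n}\subset A_{\le m+n}$, and the induced
filtration of $A_0$ has a finitely generated Rees algebra.
\end{dfn}

\section{Formal quantization by flat sections}

\subsection{The algebroid of connections}

\begin{dfn}
An \emph{algebroid} over $R$ is a nonempty small $R$-linear category in which
any two objects are isomorphic.
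\end{dfn}

Let $(X,\g)$ be a Poisson variety of dimension $N$, with bracket $\{f,g\}$.

\begin{const}\label{c1}
There is a canonical $R$-linear category $\cA_{X,\g}$ whose objects are the
connections on $T_X$, all of whose morphism spaces are $\O(X)[[\h]]$, and
which has the following properties.
\begin{itemize}
\item[(a)] In every chart, the composite of $g:\nabla_3\to\nabla_2$ and
$f:\nabla_2\to\nabla_1$ is
$$f\circ g=fg+\sum_{n\ge1}\h^nC_n(f,g).$$
The $C_n$ are bidifferential operators. Their coefficients are universal
differential polynomials in the components of $\g$ and the Christoffel
symbols of $\nabla_1,\nabla_2,\nabla_3$.
\item[(b)] Endomorphisms of an object satisfy
$f\circ g-g\circ f\equiv\h\{f,g\}$ modulo $\h^2$.
\item[(c)] Every morphism congruent to $1$ modulo $\h$ is invertible.
\end{itemize}
In particular, $\cA_{X,\g}$ is an algebroid whenever $T_X$ has a connection,
for instance when $X$ is affine.
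\end{const}

By (a), pullback of functions and connections along an \'etale Poisson map is
a functor. The proof occupies Sections 1.2--1.5.

\subsection{A simplex of connections}

Fix a nonempty finite family of connections $(\nabla_i)_{i\in I}$, with
repetitions allowed. Let $\Delta\subset{\mathbb A}^I$ be the hyperplane
$\sum t_i=1$. For a chart $U$ put
$$\Omega=\Omega^\bullet(U\times\Delta),\qquad B=\Omega[[y^1,\dots,y^N,\h]].$$
Under a change of coordinates the commuting variables $y^a$ transform like
the $dx^a$. These algebras therefore form a sheaf on $X$, and we write $B$ for
its global sections as well. The part of form degree $p$ is $B^p$. In a chart,
$d$ denotes the de Rham differential of $\Omega$ applied to coefficients. We
write $d=d_x+d_t$ according to the two factors of $U\times\Delta$.

Give weight $0$ to functions on $U\times\Delta$ and to the $dt_i$, and set
$$\wt(y^a)=\wt(dx^a)=1,\qquad \wt(\partial/\partial y^a)=-1,\qquad \wt(\h)=3.$$
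Then $B$ is the product of its weight components. A series has \emph{positive
weight} if all its terms do. Elements of the weight completions of
$\Omega[\h]\otimes T_{poly}$ and $\Omega[\h]\otimes D_{poly}$ will be called
\emph{vertical} polyvector fields and operators. An example of weight zero is
$\delta=dx^a\,\partial/\partial y^a$.

Let $\Gamma^c_{ab}$ be the Christoffel symbols of $\sum t_i\nabla_i$. The
symmetrized covariant derivative
$$G=y^a\frac{\partial}{\partial x^a}
-\Gamma^c_{ab}\,y^ay^b\frac{\partial}{\partial y^c}$$
is a derivation of $B^0$ of weight one, independent of the chart. So
$\tau f=e^Gf$ defines a homomorphism of algebras $\tau:\O\to B^0$. It is the
Taylor expansion along geodesics.

\begin{lemma}\label{mc}
In a chart there are a unique vertical vector field $\xi$ with coefficients in
$B^1$ and a unique vertical bivector $\hg$ with coefficients in $B^0$ such
that
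\begin{equation}\label{taylor}
(d+\xi)\tau f=0,\qquad \hg(\tau f,\tau g)=\tau\{f,g\}
\end{equation}
for all functions $f,g$. The element $\mu=\xi+\h\hg$ satisfies
$d\mu+\frac12[\mu,\mu]=0$, and $\mu+\delta$ has positive weight.
\end{lemma}

{\it Proof:} We have $\tau x^a=x^a+y^a+(\mbox{terms of weight}\ge2)$, so the
matrix $(\partial\tau x^a/\partial y^b)$ is inverted by a geometric series.
Hence a vertical polyvector field is determined by its values on the
$\tau x^a$, and any alternating array of values occurs. Define $\xi$ and $\hg$
by imposing (\ref{taylor}) on the coordinates. Both sides of each equation are
derivations in each function, so (\ref{taylor}) holds for all functions.

The Maurer--Cartan equation has three components. Up to constant factors they
are $(d+\xi)^2$, the failure of $d+\xi$ to be a derivation of the bracket
$\hg$, and the Jacobiator of $\hg$. Each is a vertical polyvector field which
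vanishes on the $\tau x^a$, by (\ref{taylor}) and the Jacobi identity for
$\g$. So each is zero.

Finally, $\xi(\tau x^a)=-dx^a+(\mbox{terms of weight}\ge2)$ shows that
$\xi+\delta$ has positive weight. The terms of $\h\hg$ have weight at least
$3-2$. \qed

\subsection{The curved algebra}

Put $\partial=d_t-\delta$. This operator has weight zero and is independent of
the chart.

\begin{lemma}\label{curved}
There are a canonical associative product $\star$ on $B$, a derivation $D$ of
$\star$ of degree one, and an element $F\in B^2$ such that
\begin{equation}\label{cdga}
D^2a=F\star a-a\star F,\qquad DF=0.
\end{equation}
Both $\star$ and $D$ are linear over $R$. Moreover:
\begin{itemize}
\item[(i)] $\star$ does not lower weight, $D-\partial$ raises weight, and $F$
has positive weight;
\item[(ii)] $D\equiv d+\xi$ and $F\equiv0$ modulo $\h$, and
$a\star b\equiv ab+\frac{\h}{2}\hg(a,b)$ modulo $\h^2$ for $a,b\in B^0$.
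\end{itemize}
\end{lemma}

{\it Proof:} Work in a chart, and extend $\U$ multilinearly over
$\Omega[\h]$. By (U2) it preserves weight. The series
$$\widetilde\mu=\sum_{n\ge1}\frac1{n!}\,\U_n(\mu,\dots,\mu)$$
converges, because $\mu+\delta$ has positive weight and a nonzero term
contains at most $N$ copies of $\delta$. As the image of a Maurer--Cartan
element under an $L_\infty$-morphism, it is a Maurer--Cartan element.

Its total degree is one, so $\widetilde\mu=\beta+\alpha+\varphi$. Here $\beta$
is a bidifferential operator, $\alpha$ is a one-form with values in
differential operators, and $\varphi\in B^2$. Put $a\star b=ab+\beta(a,b)$ and
$D=d+\alpha$. Sorted by form degree, the Maurer--Cartan equation reads
$$[\star,\star]=0,\qquad d\star+[\alpha,\star]=0,\qquad
d\alpha+\tfrac12[\alpha,\alpha]+[\star,\varphi]=0,\qquad
d\varphi+[\alpha,\varphi]=0.$$
The first two equations say that $\star$ is associative and that $D$ is a
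derivation. The Gerstenhaber bracket $[\star,\varphi]$ is the commutator with
$\varphi$, up to a sign fixed by conventions. So the last two equations are
(\ref{cdga}), with $F=\pm\varphi$.

By (U1) and (U3), $\widetilde\mu+\delta$ has positive weight and
$\widetilde\mu\equiv\xi$ modulo $\h$. Also
$\beta\equiv\h\,\U_1(\hg)$ modulo $\h^2$. Since $d_x$ raises weight, this
proves (i) and (ii).

A change of coordinates replaces $y$ by $y'=Jy$ with $J\in GL_N(\O(U))$. By
(U2) the extended maps $\U_n$ do not change. The operator $d$ is replaced by
$d+\ell$, where $\ell$ is a one-form with values in linear vertical vector
fields. By (\ref{taylor}), $\mu$ is replaced by $\mu-\ell$. By (U1) and (U4),
$\widetilde\mu$ is then replaced by $\widetilde\mu-\ell$. Thus $\star$, $D$
and $F$ stay the same. \qed

\subsection{Flat sections}

Fix a vertex $i\in I$, and use the $t_j$ with $j\ne i$ as coordinates on
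$\Delta$. Elements of $B$ are locally series in the variables
$$y^a,\quad dx^a,\quad t_j,\quad dt_j\qquad(j\ne i)$$
with coefficients in $\O[[\h]]$. Let $\sigma_i:B\to\O(X)[[\h]]\subset B^0$ set
these variables to zero. Let $\iota_i$ be the $\O[[\h]]$-linear derivation of
degree $-1$ of the undeformed product with $\iota_i(dx^a)=-y^a$ and
$\iota_i(dt_j)=t_j$ for $j\ne i$. The derivation
$\partial\iota_i+\iota_i\partial$ fixes each of the variables, so it
multiplies a monomial of length $n$ by $n$. Put $h_i=\iota_i/n$ on monomials
of length $n>0$, and $h_i=0$ on $\O[[\h]]$. Then $h_i$ is independent of the
chart, preserves weight, and satisfies
\begin{equation}\label{homotopy}
\partial h_i+h_i\partial=1-\sigma_i,\qquad h_i^2=0,\qquad \sigma_ih_i=0.
\end{equation}
Note that $h_i$ vanishes in degree zero, and $\sigma_i$ in positive degrees.

\begin{lemma}\label{zero}
Let $Q$ be an operator on $B$ such that $Q-\partial$ raises weight. If
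$Qb=0$, $h_ib=0$ and $\sigma_ib=0$, then $b=0$.
\end{lemma}

{\it Proof:} By (\ref{homotopy}), $b=h_i\partial b=-h_i(Q-\partial)b$. So $b$
cannot have a nonzero term of lowest weight. \qed

Define $r_i\in B^1$, of positive weight, by the recursion
\begin{equation}\label{r}
r_i=-h_i\bigl(F+(D-\partial)r_i+r_i\star r_i\bigr).
\end{equation}
For $i,j\in I$ and $a\in B^p$ put
$$Q_{ij}a=Da+r_i\star a-(-1)^p\,a\star r_j.$$
For $f\in\O(X)[[\h]]$ define $\tau_{ij}f\in B^0$ by the recursion
\begin{equation}\label{lift}
\tau_{ij}f=f-h_i(Q_{ij}-\partial)\,\tau_{ij}f.
\end{equation}
By Lemma \ref{curved}(i), $Q_{ij}-\partial$ raises weight, and each recursion
expresses a weight component of the unknown through components of lower
weight. So each has exactly one solution.

\begin{prop}\label{flat}
Let $H_{ij}=\{a\in B^0\mid Q_{ij}a=0\}$. Then
$H_{ij}\star H_{jk}\subset H_{ik}$, and $\sigma_i:H_{ij}\to\O(X)[[\h]]$ is an
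isomorphism with inverse $\tau_{ij}$.
\end{prop}

{\it Proof:} For $a,b\in B^0$ we have
$Q_{ik}(a\star b)=Q_{ij}a\star b+a\star Q_{jk}b$, which gives the inclusion.

Put $F_i=F+Dr_i+r_i\star r_i$. Expanding and using (\ref{cdga}), we find
$$Q_{ii}F_i=0,\qquad Q_{ij}^2a=F_i\star a-a\star F_j.$$
By (\ref{r}) we have $h_ir_i=0$, hence $r_i=h_i\partial r_i$. With this,
(\ref{r}) says that $h_iF_i=0$. Lemma \ref{zero} gives $F_i=0$ for every $i$,
and so $Q_{ij}^2=0$.

Let $a=\tau_{ij}f$. By (\ref{lift}) we have $\sigma_ia=f$, hence
$a-f=h_i\partial a$. With this, (\ref{lift}) says that $h_iQ_{ij}a=0$. Lemma
\ref{zero}, applied to $b=Q_{ij}a$, gives $a\in H_{ij}$. The same lemma shows
that $\sigma_i$ is injective on $H_{ij}$. \qed

\subsection{Compositions}

Given $g:\nabla_3\to\nabla_2$ and $f:\nabla_2\to\nabla_1$, take the family
$(\nabla_1,\nabla_2,\nabla_3)$ and define
\begin{equation}\label{comp}
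f\circ g=\sigma_1(\tau_{12}f\star\tau_{23}g).
\end{equation}
We check the assertions of Construction \ref{c1}.

\medskip
{\it Step 1: change of family.} Let $\rho:I'\to I$ be any map of nonempty
finite sets, and put $\nabla'_l=\nabla_{\rho(l)}$. The substitution
$t_j\mapsto\sum_{\rho(m)=j}t'_m$ defines a map $\rho^*:B\to B'$. It commutes
with $d$ and takes $\sum t_j\nabla_j$ to $\sum t'_m\nabla'_m$. It is therefore
compatible with $\tau$, $\mu$, $\star$, $D$ and $F$.

If $i=\rho(l)$, each $t_j$ with $j\ne i$ goes to a sum, possibly empty, of
variables $t'_m$ with $m\ne l$. Hence $\rho^*h_i=h'_l\rho^*$ and
$\sigma_i=\sigma'_l\rho^*$. The recursions now give
$\rho^*r_{\rho(l)}=r'_l$ and $\rho^*\tau_{\rho(l)\rho(m)}=\tau'_{lm}$.

\medskip
{\it Step 2: associativity.} Apply Step 1 to the map
$(1,2,3)\mapsto(i,j,k)$. It shows that the composite of
$g:\nabla_k\to\nabla_j$ and $f:\nabla_j\to\nabla_i$ can be computed in any
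family containing these connections, as
$\sigma_i(\tau_{ij}f\star\tau_{jk}g)$. By Proposition \ref{flat} this means
\begin{equation}\label{mult}
\tau_{ik}(f\circ g)=\tau_{ij}f\star\tau_{jk}g.
\end{equation}
For a family of four connections, the injective map $\tau_{14}$ therefore
takes both $(f_1\circ f_2)\circ f_3$ and $f_1\circ(f_2\circ f_3)$ to
$\tau_{12}f_1\star\tau_{23}f_2\star\tau_{34}f_3$.

\medskip
{\it Step 3: the classical limit.} Modulo $\h$, Lemma \ref{curved}(ii) gives
$r_i\equiv0$ and $Q_{ij}\equiv d+\xi$. By (\ref{homotopy}) and
(\ref{taylor}),
$$\tau f=f+h_i\partial\tau f=f-h_i(d+\xi-\partial)\tau f.$$
So $\tau f$ solves (\ref{lift}) modulo $\h$, and $\tau_{ij}f\equiv\tau f$. It
follows that $f\circ g\equiv fg$. For endomorphisms, (\ref{mult}) and Lemma
\ref{curved}(ii) give
$$f\circ g-g\circ f\equiv\h\,\sigma_i\,\hg(\tau f,\tau g)=\h\{f,g\}
\pmod{\h^2}.$$
This is (b).

\medskip
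{\it Step 4: universality.} For $f,g\in\O(U)$, the term $\h^nC_n(f,g)$ is the
component of weight $3n$ in (\ref{comp}). The formulas above compute any given
weight component from $f$, $g$, the components of $\g$ and the Christoffel
symbols in finitely many operations. These are sums, products, derivatives in
$x$, and fixed $\k$-multilinear operations on polynomials in $y,dx,t,dt,\h$.
They are the same in every chart. This proves (a).

\medskip
{\it Step 5: identities and inverses.} If $u\equiv1$ modulo $\h$, composition
with $u$ on either side is an $R$-linear endomorphism of $\O(X)[[\h]]$
congruent to the identity. It is therefore bijective. Take for $u$ the
function $1$ in $\Hom(\nabla,\nabla)$, and solve $u\circ e=u$. Cancelling $u$
in $u\circ e\circ f=u\circ f$ gives $e\circ f=f$ for every $f$ with target
$\nabla$. Every $g$ with source $\nabla$ has the form $g'\circ u$, so
$g\circ e=g$. Thus $e$ is an identity morphism, and the same bijectivity gives
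(c). Construction \ref{c1} is proved. \qed

\begin{rmk}\rm
Suppose that $\U$ is the graph formula of \cite{k1}. It is translation
invariant. It also satisfies (U4) for constant vector fields, since a vertex
meeting just one edge contributes a one-form to an integral over two real
variables. For a single connection, in \'etale or formal coordinates with
$\Gamma=0$, we then have $D=d-\delta$, $F=0$, $r_i=0$ and
$\tau_{ii}f=f(x+y)$. So (\ref{comp}) is the star product of \cite{k1} in these
coordinates.
\end{rmk}

\subsection{Central elements}

The following complement is needed in Section 3.

\begin{prop}\label{casimir}
Let $c\in\O(X)$ satisfy $\{c,\cdot\}=0$ on $\O_X$. Then every object $\nabla$
has an endomorphism $\widehat c_\nabla$, congruent to $c$ modulo $\h$, such
that $\widehat c_\nabla\circ f=f\circ\widehat c_{\nabla'}$ for all
$f:\nabla'\to\nabla$. It depends linearly on $c$ and is compatible with
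\'etale Poisson maps.
\end{prop}

{\it Proof:} By (\ref{taylor}), $\tau c$ is closed for $d+[\mu,\cdot]$. The
tangent map of an $L_\infty$-morphism at a Maurer--Cartan element commutes
with the twisted differentials. Hence
$$z=\sum_{n\ge0}\frac1{n!}\,\U_{n+1}(\tau c,\mu,\dots,\mu)$$
is closed for the differential twisted by $\widetilde\mu$. Its total degree is
$-1$, so $z\in B^0$. In particular no term contains $\xi$, and $z\equiv\tau c$
modulo $\h$.

In form degrees zero and one, closedness says that $z$ is central for $\star$
and that $Dz=0$. Thus $z\in H_{ii}$ for all $i$. Put
$\widehat c_{\nabla_i}=\sigma_iz$. By Step 1 this depends only on $\nabla_i$,
and as in Step 4 it is given by a universal formula, linear in $c$. The
commutation rule follows from (\ref{mult}), since $z$ is central. \qed

\subsection{The stack and its coherent sheaves}

For any Poisson variety, $U\mapsto\cA_{U,\g}$ is a presheaf of categories in
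the Zariski or \'etale topology. Its morphisms form sheaves, objects exist
locally, and any two objects over $U$ are isomorphic. The associated stack is
therefore a stack of algebroids. This is the canonical quantization of
$(X,\g)$. The same holds modulo each power of $\h$, and modulo $\h$ one gets
the stack of line bundles.

A connection $\nabla$ on an open subset $V$ has the sheaf of endomorphisms
$\O_\nabla=(\O_V[[\h]],\circ)$. A \emph{coherent module} on $U$ assigns to
each such $\nabla$, with $V\subset U$, a coherent $\O_\nabla$-module
$\cM_\nabla$. The assignment is required to be an $R$-linear functor,
extending the action of endomorphisms and compatible with restriction.
Coherent modules over any sheaf of rings form an abelian category, and the
definition is local. We thus obtain a sheaf of abelian categories
$U\mapsto Coh_\g(U)$.

To compare it with the description in \cite{k2} we use a general fact about
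formal deformations, which is needed nowhere else
\cite[Theorem 1.2.5]{ks}. An $\h$-complete sheaf of $R$-algebras without
$\h$-torsion, with reduction $\O_V$, is coherent, and its coherent modules
have no higher cohomology on affine open subsets. It follows that the objects
of $Coh_\g(U)$ killed by $\h$ form $Coh(U)$.

If $V$ is affine, generators of $\cM_\nabla/\h\cM_\nabla$ lift to global
sections, and these generate $\cM_\nabla$ by Nakayama's lemma. Doing the same
for the relations gives a global finite presentation. So the exact functor of
global sections identifies $Coh_\g(V)$ with the finitely presented modules
over $\O_\nabla(V)$. This ring is noetherian, being complete with associated
graded ring $\O(V)[\h]$. Hence $Coh_\g(X)$ is glued from categories of
finitely generated modules, as in \cite{k2}.

\section{Projective varieties}

Let $(X,\g)$ be a projective Poisson variety and $\L$ an ample line bundle.
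Let $\pi:\L^\times\to X$ be the principal $\gm$-bundle with
$\pi_*\O=\bigoplus_{n\in{\mathbb Z}}\L^n$. Choose $n_0\ge1$ such that
$H^1(X,\L^n)=0$ for all $n\ge n_0$, and put
$$S=\k\oplus\bigoplus_{n\ge n_0}\Gamma(X,\L^n).$$
The section ring of $\L$ is finitely generated. By the Artin--Tate lemma, so
is every subalgebra of finite codimension in it, such as $S$.

\begin{const}\label{c2}
Suppose that $H^1(X,\O_X)=H^2(X,\O_X)=0$. Let $\tg$ be a $\gm$-invariant
Poisson structure on $\L^\times$ for which $\pi$ is a Poisson map. Then there
is a canonical noetherian graded $R$-algebra $A^\bullet$, with free components
of finite rank, such that $A^\bullet/\h A^\bullet=S$. Its commutator, divided
by $\h$, induces the bracket $\tg$ on $S$.
\end{const}

\subsection{Gluing}

Cover $X$ by finitely many affine open subsets $U_i$ such that each
$\pi^{-1}(U_i)$ has a $\gm$-invariant connection $\nabla_i$. For example, take
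charts over which $\L$ has a generator $w$, and declare $dx^a$ and $dw/w$
parallel. Apply Construction \ref{c1} to the open subsets of
$(\L^\times,\tg)$. From now on we omit the sign $\circ$.

A morphism over $U\subset X$ has \emph{degree} $n$ if it lies in
$\Gamma(U,\L^n)[[\h]]$. Composition between invariant connections commutes
with the action of $\k^\times$, so degrees add. A \emph{gluing} is a family of
morphisms $u_{ij}:\nabla_j\to\nabla_i$ of degree zero over $U_i\cap U_j$,
congruent to $1$ modulo $\h$, with $u_{ij}u_{jk}=u_{ik}$ for all $i,j,k$.

Given two gluings $(\nabla_i,u_{ij})$ and $(\nabla'_i,u'_{ij})$ on one cover,
let $M^n(u',u)$ be the $R$-module of families $a_i:\nabla_i\to\nabla'_i$ of
degree $n$ with $u'_{ij}a_j=a_iu_{ij}$.

\begin{lemma}\label{cech}
Gluings exist. If $H^1(X,\L^n)=0$, then $M^n(u',u)$ is free of finite rank,
and its reduction modulo $\h$ is $\Gamma(X,\L^n)$.
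\end{lemma}

{\it Proof:} Start with $u_{ij}=1$. Suppose that
$u_{ij}u_{jk}-u_{ik}\equiv\h^mc_{ijk}$ modulo $\h^{m+1}$, with $m\ge1$. The two
ways of bracketing $u_{ij}u_{jk}u_{kl}$ give
$c_{ijk}+c_{ikl}=c_{jkl}+c_{ijl}$. Since $H^2(X,\O_X)=0$, we can write
$c_{ijk}=b_{ij}+b_{jk}-b_{ik}$. Replacing $u_{ij}$ by $u_{ij}-\h^mb_{ij}$
removes the error of order $m$. The limit of this process is a gluing.

The reduction of an element of $M=M^n(u',u)$ is a global section of $\L^n$,
and the kernel of reduction is $\h M$. Conversely, let $a_i$ be the
restrictions of a global section, and put $e_{ij}=u'_{ij}a_j-a_iu_{ij}$. Then
$$e_{ik}=u'_{ij}e_{jk}+e_{ij}u_{jk}.$$
If $e_{ij}\equiv\h^mc_{ij}$ modulo $\h^{m+1}$, with $m\ge1$, this says that
$c_{ij}$ is a cocycle with values in $\L^n$. Write $c_{ij}=b_j-b_i$, and
replace $a_i$ by $a_i-\h^mb_i$. In the limit the section is lifted to $M$.

The module $M$ is $\h$-adically separated and has no torsion. Since $R$ is
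complete, lifts of a basis of the finite-dimensional space $M/\h M$ form a
basis of $M$. \qed

\subsection{The graded algebra}

Choose a gluing $u$ and put
$$A^n=M^n(u,u)\quad(n\ge n_0),\qquad
A^\bullet=R\oplus\bigoplus_{n\ge n_0}A^n,$$
with composition as the product. Lemma \ref{cech} gives freeness and the
reduction modulo $\h$. Construction \ref{c1}(b) gives the commutator.

To see that $A^\bullet$ is canonical, first refine the cover. The restriction
map is an isomorphism modulo $\h$ in each degree, so it is an isomorphism. Now
let $u,u'$ be two gluings on the same cover. As $H^1(X,\O_X)=0$ and
$H^0(X,\O_X)=\k$, Lemma \ref{cech} gives $M^0(u',u)=Rv$ with $v\equiv1$
modulo $\h$. The map $a\mapsto vav^{-1}$ identifies the two algebras. It does
not depend on $v$, which is unique up to a scalar. For the same reason these
identifications are compatible for any three gluings.

The noetherian property is proved as in Hilbert's basis theorem. For
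$a\ne0$ in $A^\bullet$, write its component of top degree as $\h^mb$, where
$b$ has nonzero reduction $\bar b\in S$. Put
$\mathrm{in}(a)=\h^m\bar b\in S[\h]$. Let $K$ be a left ideal. Since $S[\h]$ is
noetherian, there are finitely many $a_l\in K$ such that the
$\mathrm{in}(a_l)$ generate an ideal containing $\mathrm{in}(a)$ for every
nonzero $a\in K$.

If $a\in K$ has top degree $n$, we can raise the $\h$-adic order of its
component of degree $n$ by subtracting a left combination of the $a_l$, with
homogeneous coefficients of degrees $n-\deg a_l$. On repetition the
coefficients are divisible by increasing powers of $\h$. Their sums converge,
because each graded component is complete. What remains is an element of $K$
of smaller degree. By induction the $a_l$ generate $K$. Right ideals are
treated in the same way, and Construction \ref{c2} is proved. \qed

\section{Affine varieties}

Let $(X,\g)$ be an affine Poisson variety. The next definition is taken from
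\cite{k2}.

\begin{dfn}
A smooth projective compactification $\overline X$ of $X$ is
\emph{quantizable} if $H^1(\overline X,\O)=H^2(\overline X,\O)=0$, the reduced
complement $Z=\overline X\setminus X$ is an ample divisor, and $\g$ extends to
$\overline X$ in such a way that the ideal of $Z$ is a Poisson ideal.
\end{dfn}

\begin{const}\label{c3}
A quantizable compactification determines a canonical semi-formal deformation
$\O_{\g,\overline X}(X)$ of $\O(X)$ over $R$. This algebra is noetherian, and
its commutator, divided by $\h$, induces $\g$.
\end{const}

Let $\L=\O(Z)$, with its canonical section $s$. Over $X$ we have
$\L^\times=X\times\gm$, with coordinate $s$ on the second factor. Define
$\tg$ there by
$$\{fs^m,gs^n\}=\{f,g\}\,s^{m+n}.$$
If $z$ is a local equation of $Z$, then $w=s/z$ is a local generator of $\L$.
For a local function $f$ on $\overline X$, the bracket
$\{f,w\}=-w\{f,z\}/z$ is regular, because $z$ generates a Poisson ideal. So
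$\tg$ extends to $\L^\times$, and Construction \ref{c2} gives a graded algebra
$A^\bullet$.

The function $s$ satisfies $\{s,\cdot\}=0$. Proposition \ref{casimir} gives
endomorphisms $\widehat s_{\nabla_i}$, which have degree one by linearity and
compatibility with the action of $\k^\times$. They commute with all morphisms.
Hence they form an element $\widehat s\in M^1(u,u)$, which commutes with
$A^\bullet$ and is preserved by the identifications of Section 2.2. Define
$$\O_{\g,\overline X}(X)=\varinjlim\bigl(A^{n_0}\xrightarrow{\ \widehat s\ }
A^{n_0+1}\xrightarrow{\ \widehat s\ }\cdots\bigr).$$
This is the algebra of fractions $a/\widehat s^{\,n}$ with $a\in A^n$. It is
independent of the gluing and of $n_0$.

Modulo $\h$ the arrows are the inclusions
$\Gamma(\overline X,\O(nZ))\subset\Gamma(\overline X,\O((n+1)Z))$. So the limit
reduces to $\O(X)$, and its commutator induces $\g$. Filter the limit by $R$
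for $0\le n<n_0$, and by $A^n/\widehat s^{\,n}$ for $n\ge n_0$. This filtration
is exhaustive and multiplicative. Its inclusions split, since a map of free
$R$-modules of finite rank which is injective modulo $\h$ is split injective.
The Rees algebra of the induced filtration of $\O(X)$ has finite codimension
in the section ring of $\L$, so it is finitely generated. Thus the deformation
is semi-formal.

Finally, sending $a\in A^n$ to $a/\widehat s^{\,n}$ defines a surjective
homomorphism from $A^\bullet$ to $\O_{\g,\overline X}(X)$. The latter algebra
is therefore noetherian. \qed

\end{document}
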